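\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,esint,stmaryrd,enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sp}{\mathbb{S}^p}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\QQ}{\mathscr{Q}}
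\newcommand{\HH}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\Hs}{H^{1,p}_{\mathrm{strong}}}
\newcommand{\Hw}{H^{1,p}_{\mathrm{weak}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Snice}{\bS^{\mathrm{nice}}}
\newcommand{\Sgrid}{\bS^{\mathrm{grid}}}
\newcommand{\Fbar}{\overline{\F}_\Omega}
\newcommand{\Dbar}{\overline{D}_p}

\title{Point singularities and approximability by smooth maps:\\
a short proof of a theorem of Canevari and Orlandi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a Lipschitz domain of dimension $p+1$, and let $\NN$ be a closed manifold whose fundamental group acts trivially on $\pi_p(\NN)$. Canevari and Orlandi attached a chain of point singularities to every map in $W^{1,p}(\Omega,\NN)$, and showed that this chain decides whether the map is a strong, or a weak, limit of smooth maps. We give a short proof of their theorem. Both criteria follow from one two-sided estimate, which is obtained by homogeneous extension on a grid and an explicit truncation. The argument also yields a sharper estimate for the relaxed energy, which they had left as a question.
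\end{abstract}

\section{Introduction}

\paragraph{Motivation and background.}
Fix an integer $p\geq 1$, a bounded Lipschitz domain $\Omega\subseteq\R^n$ with $n:=p+1$, and a smooth, closed, connected manifold $\NN\subseteq\R^m$. A map in $W^{1,p}(\Omega,\NN)$ may wrap small spheres non-trivially around $\NN$, and then it is not a strong limit of smooth $\NN$-valued maps \cite{SU,Bethuel91}. It may even fail to be a weak limit of such maps \cite{Bethuel20,DVS}. Write $D_p(u):=\int_\Omega\abs{\nabla u}^p$, and call a sequence $(\varphi_j)$ \emph{admissible} for $u$ if $\varphi_j\in C^\infty(\overline\Omega,\NN)$ and $\varphi_j\to u$ in $L^p(\Omega)$. The relaxed energy is
\[
 \Dbar(u):=\inf\Big\{\liminf_{j\to\infty}D_p(\varphi_j)\colon(\varphi_j)\text{ admissible for }u\Big\}.
\]
The problem is to recognise the elements of $\Hw(\Omega,\NN):=\{u\colon\Dbar(u)<+\infty\}$, and those of the strong closure $\Hs(\Omega,\NN)$ of $C^\infty(\overline\Omega,\NN)$, from their singularities. For $(p-1)$-connected targets, the singularities are described by flat chains \cite{PR,CO19}. Canevari and Orlandi \cite{CO} solved the problem assuming only that
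\begin{equation}\tag{H}\label{H}
 \text{the action of $\pi_1(\NN)$ on $\G:=\pi_p(\NN)$ is trivial.}
\end{equation}

\paragraph{Content of this paper.}
Let $R^{1,p}(\Omega,\NN)$ consist of the maps that are locally Lipschitz on $\overline\Omega\setminus\Sigma$, for some finite set $\Sigma\subseteq\Omega$, with $\abs{\nabla u}\dist(\cdot,\Sigma)$ bounded. For such a map, set $\Snice(u):=\sum_{a\in\Sigma}\sigma_a\lb a\rb$, where $\sigma_a\in\G$ is the homotopy class of $u$ on small spheres around $a$. Let $Q_r(x):=x+[-r/2,r/2]^n$. The group $\I_0(\Omega;\G)$ of intersection chains, the index $\ind$ and the relaxed flat norm $\Fbar$ are recalled in Section~\ref{sect:chains}. Our purpose is to give a short proof of the following result.

\begin{theorem}[{\cite[Theorem~1]{CO}}]\label{th:main}
Assume \eqref{H}. There is exactly one continuous map $\bS\colon W^{1,p}(\Omega,\NN)\to\I_0(\Omega;\G)$ that agrees with $\Snice$ on $R^{1,p}(\Omega,\NN)$. For every $u\in W^{1,p}(\Omega,\NN)$:
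\begin{enumerate}[label=(\roman*)]
 \item $\ind(\bS(u),Q_r(x))$ is the free homotopy class of $u$ on $\partial Q_r(x)$, for almost every $(x,r)$ with $Q_r(x)\subseteq\Omega$;
 \item $u\in\Hw(\Omega,\NN)$ if and only if $\Fbar(\bS(u))<+\infty$, and
 \[
  C_1\,\Fbar(\bS(u))\leq\Dbar(u)\leq C_2\big(D_p(u)+\Fbar(\bS(u))\big)
 \]
 with positive constants $C_1$, $C_2$ depending only on $\Omega$, $\NN$, $p$;
 \item $u\in\Hs(\Omega,\NN)$ if and only if $\bS(u)=0$.
\end{enumerate}
\end{theorem}

We assume \eqref{H} throughout, and write $A\lesssim B$ if $A\leq CB$ with $C=C(\Omega,\NN,p)$. Statements (ii) and (iii) will be proved together, by means of the quantity
\[
 \Delta(u):=\inf\Big\{\liminf_{j\to\infty}\int_\Omega\abs{\nabla\varphi_j-\nabla u}^p\colon(\varphi_j)\text{ admissible for }u\Big\}.
\]
It is finite exactly on $\Hw(\Omega,\NN)$, and zero exactly on $\Hs(\Omega,\NN)$. We show that
\begin{equation}\label{key}
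 \Fbar(\bS(u))\lesssim\Delta(u)\lesssim\Fbar(\bS(u))\qquad\text{for all }u\in W^{1,p}(\Omega,\NN).
\end{equation}
A few more lines answer the first of the questions raised in the introduction of \cite{CO}.

\begin{prop}\label{prop:gap}
Every $u\in\Hw(\Omega,\NN)$ satisfies $\Fbar(\bS(u))\lesssim\Dbar(u)-D_p(u)\lesssim\Fbar(\bS(u))$.
\end{prop}

The only earlier proof of Theorem~\ref{th:main} that we know of is the one in \cite{CO}. It reworks the opening, adaptive smoothing and thickening constructions of \cite{BPVS} so as to control a flat norm, and then removes the singularities by inserting dipoles along segments. It also invokes Bethuel's density theorem \cite{Bethuel91} to define $\bS$, and a criterion of Hang and Lin \cite{HL2} for (iii). We need none of these tools, and no lemma of \cite{CO}. Besides textbook analysis, we use only the three classical facts on homotopy classes stated in Section~\ref{sect:homotopy}.

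Our approximating maps are built as follows. We restrict $u$ to the faces of a grid, add a small bubble to each face so that the boundary of every cube becomes homotopically trivial, and fill in the cubes homogeneously. Homogeneous extension alone does not approximate gradients \cite[Remark~1.6]{BM}. The main observation is that a one-line formula repairs this: we move the resulting map towards a smooth $\R^m$-valued approximation of $u$, by at most a fixed distance $\delta$, and project back onto $\NN$ (Lemma~\ref{lemma:truncation}). All cubes are treated alike.

\paragraph{Earlier ideas used in the proof.}
The grid chains, the slicing argument for the continuity of $\bS$, and the idea of bounding a flat norm by comparing $u$ with a smooth map face by face come from \cite{CO}; the last one goes back to Luckhaus \cite{Luckhaus}. Our connections are a discrete form of those of Brezis, Coron and Lieb \cite{BCL}, and Lemma~\ref{lemma:connections} contains a simple case of the deformation argument of \cite{FF}. Lemma~\ref{lemma:good} combines an estimate of Schoen and Uhlenbeck \cite{SU} with a count similar to that of Bethuel's bad cubes \cite{Bethuel91}. Modifying a map near the centres of the $p$-cells and then extending it cell by cell is a method of Hang and Lin \cite{HL3,Hang05}; see \cite{White,BM} for homogeneous extensions, and \cite{BZ} for the removal of trivial singularities. Truncating a sequence near its limit is a familiar device in the calculus of variations, see e.g.\ \cite{FM}. The fact that equi-integrable approximation implies strong approximation, which Lemma~\ref{lemma:truncation} quantifies, was proved by other means by Hang \cite{Hang02} for $p=1$ and by Van Schaftingen \cite{VS} in general. The use of a truncated energy density in Proposition~\ref{prop:lower} is also close to \cite{VS}.

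\paragraph{Further questions.}
The other questions of \cite{CO} are not addressed here. In particular, we do not decide whether $\bS(u)$ is a flat chain for every $u\in\Hw(\Omega,\NN)$.

\paragraph{Plan of the paper.}
Sections~\ref{sect:chains} and~\ref{sect:maps} collect the definitions and two elementary lemmas. In Section~\ref{sect:S} we construct $\bS$ and compare $\Fbar(\bS(u))$ with the length of connections on grids. Section~\ref{sect:approx} compares that length with $\Delta(u)$. The proofs are completed in Section~\ref{sect:proofs}.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Flat and intersection norms of zero-dimensional chains}\label{sect:chains}

We recall the definitions from \cite{CO}. The group $\G$ is countable and Abelian, and carries the norm $\abs{\,\cdot\,}$ given by \eqref{norm} below. Polyhedral chains of dimension $0$ and $1$ are finite sums $S=\sum_i\sigma_i\lb x_i\rb$ and $B=\sum_i\theta_i\lb a_i,b_i\rb$ of points and of oriented segments, with coefficients in $\G$. Their masses are $\M(S):=\sum_i\abs{\sigma_i}$ and $\M(B):=\sum_i\abs{\theta_i}\abs{b_i-a_i}$, provided the points are distinct and the segments do not overlap; any other representation gives an upper bound. We set $\partial B:=\sum_i\theta_i(\lb b_i\rb-\lb a_i\rb)$ and $\ind(S,E):=\sum_{x_i\in E}\sigma_i$. Let $\QQ_\Omega:=\{(x,r)\colon r>0,\ Q_r(x)\subseteq\Omega\}$. For a polyhedral $0$-chain $S$ in $\Omega$,
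\begin{align*}
 \F_\Omega(S)&:=\inf\{\M(A)+\M(B)\colon A,\,B\text{ polyhedral in }\R^n,\ S=A+\partial B\text{ in }\Omega\},\\
 \I_\Omega(S)&:=\abs{\{(x,r)\in\QQ_\Omega\colon\ind(S,Q_r(x))\neq0\}}.
\end{align*}
The group $\I_0(\Omega;\G)$ is the completion of polyhedral $0$-chains for the norm $\I_\Omega$.

This completion has a concrete description. Measurable functions $f\colon\QQ_\Omega\to\G$, modulo null sets, form a group with norm $\I_\Omega(f):=\abs{\{f\neq0\}}$, which is complete by the Borel--Cantelli lemma. We identify a polyhedral chain $S$ with the function $(x,r)\mapsto\ind(S,Q_r(x))$. Then $\I_0(\Omega;\G)$ is the closure of the polyhedral chains in this group of functions, and $\ind(S,Q_r(x))$ is the value of $S\in\I_0(\Omega;\G)$ at $(x,r)$. Finally,
\[
 \Fbar(S):=\inf\Big\{\liminf_{j\to\infty}\F_\Omega(S_j)\colon S_j\text{ polyhedral},\ \I_\Omega(S_j-S)\to0\Big\}.
\]
(Allowing flat chains $S_j$, as in \cite{CO}, gives the same value, since a flat chain is a limit of polyhedral ones in both norms.)

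\section{Sobolev maps and their homotopy classes}\label{sect:maps}

\subsection{Homotopy classes and their norms}\label{sect:homotopy}

By \eqref{H}, the free homotopy class $[g]$ of a continuous map $g$ from an oriented $p$-sphere to $\NN$ is an element of $\G$ \cite[Section~4.A]{Hatcher}. This applies to the boundary of a \emph{box}, by which we mean a product of $n$ compact, non-degenerate intervals. If $H$ is an oriented $p$-cube and $f,g\colon H\to\NN$ are continuous and agree on $\partial H$, we glue $H$ to $-H$ along $\partial H$. The class of the map equal to $f$ on $H$ and to $g$ on $-H$ is denoted by $d(f,g;H)$. We use the following facts.
\begin{enumerate}[label=(T\arabic*)]
 \item\label{T1} The class $[v]$ extends from the continuous maps in $W^{1,p}(\Sp,\NN)$, which are dense, to a locally constant function on $W^{1,p}(\Sp,\NN)$. There is $\alpha>0$ such that $[v]=0$ whenever $\int_{\Sp}\abs{\nabla v}^p<\alpha$. See \cite{SU,White} and \cite[Theorem~1]{BN}.
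 \item\label{T2} Let $K_1,\dots,K_q$ be boxes with disjoint interiors in a box $R$. If $g\colon R\setminus\bigcup_i\operatorname{int}K_i\to\NN$ is continuous, then $[g|_{\partial R}]=\sum_i[g|_{\partial K_i}]$.
 \item\label{T3} Let $K$ be an $n$-cube. If $f,g\colon\partial K\to\NN$ are continuous and agree on the $(p-1)$-faces, then $[f]-[g]=\sum_{H\subseteq\partial K}d(f,g;H)$.
\end{enumerate}
Here and below, $\sum_{H\subseteq\partial K}$ runs over the $p$-faces of $K$, with the boundary orientation. Facts \ref{T2} and \ref{T3} are the addition formulae of obstruction theory \cite{Eilenberg}. They hold because, by the Hurewicz theorem, a map from a $(p-1)$-connected complex $W$ to $\NN$ induces a homomorphism $H_p(W;\Z)\to\G$.

Fix $z_0\in\NN$. The norm on $\G$ is
\begin{equation}\label{norm}
 \abs\sigma:=\inf\Big\{\int_{\R^p}\abs{\nabla b}^p\colon b\in\mathrm{Lip}(\R^p,\NN),\ b=z_0\text{ outside a ball},\ [b]=\sigma\Big\}.
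\end{equation}
By smoothing and conformal invariance, this is the norm used in \cite{CO}. It is symmetric, it is subadditive (place two maps side by side), and $\abs\sigma\geq\alpha$ for $\sigma\neq0$ by \ref{T1}.

\begin{lemma}\label{lemma:bubble}
Let $H$ be an oriented $p$-cube of any size, and let $g\colon H\to\NN$ be Lipschitz.
\begin{enumerate}[label=(\alph*)]
 \item If $f\colon H\to\NN$ is Lipschitz and $f=g$ on $\partial H$, then $\abs{d(f,g;H)}\lesssim\int_H(\abs{\nabla f}^p+\abs{\nabla g}^p)$.
 \item Let $\sigma\in\G\setminus\{0\}$. For every sufficiently small disc $D$ concentric with $H$, there is a Lipschitz map $g'\colon H\to\NN$, equal to $g$ outside $D$, with $d(g,g';H)=\sigma$ and $\int_D\abs{\nabla g'}^p\lesssim\abs\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The energy is scale invariant in dimension $p$, and the double of the unit cube is bi-Lipschitz equivalent to $\Sp$. So it suffices to prove $\abs{[v]}\lesssim e:=\int_{\Sp}\abs{\nabla v}^p$ for Lipschitz maps $v\colon\Sp\to\NN$. By \ref{T1}, we may assume $e\geq\alpha$. The Lipschitz map $q(x):=(\cos(\pi\abs x),\sin(\pi\abs x)\,x/\abs x)$ wraps the unit ball $B^p$ once around $\Sp$ and is constant on $\partial B^p$. For a uniformly random rotation $O$, each point $Oq(x)$ is uniformly distributed on $\Sp$. Hence some $O$ gives a map $b:=v\circ O\circ q$ with $\int_{B^p}\abs{\nabla b}^p\lesssim e$. Let $\gamma\colon[0,1]\to\NN$ be a shortest geodesic from $b(\partial B^p)$ to $z_0$. Extend $b$ by $\gamma(\abs x-1)$ for $1\leq\abs x\leq2$, and by $z_0$ beyond. Then $[b]=\pm[v]$, so $\abs{[v]}\lesssim e+1\lesssim e$.

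(b) Regard $H$ as a cube in $\R^p$ centred at $0$, and let $3\rho$ be the radius of $D$. By \eqref{norm} and scaling, there is a Lipschitz map $b$ of class $-\sigma$ and energy at most $2\abs\sigma$ that equals $z_0$ for $\abs x\geq\rho$. Let $\gamma\colon[0,1]\to\NN$ be a shortest geodesic from $z_0$ to $g(0)$, and set
\[
 g'(x):=\begin{cases}
  b(x)&\text{if }\abs x\leq\rho,\\
  \gamma(\abs x/\rho-1)&\text{if }\rho\leq\abs x\leq2\rho,\\
  g\big(3(\abs x-2\rho)\,x/\abs x\big)&\text{if }2\rho\leq\abs x\leq3\rho.
 \end{cases}
\]
Then $\int_D\abs{\nabla g'}^p\lesssim\abs\sigma+1+\rho^p\,\mathrm{Lip}(g)^p\lesssim\abs\sigma$ for small $\rho$, since $\abs\sigma\geq\alpha$. The same formula with the constant $z_0$ in place of $b$ defines a map $g''$, which is homotopic to $g$ relative to $\partial H$. Therefore $d(g,g';H)=d(g'',g';H)=-[b]=\sigma$.
\end{proof}

\subsection{Smooth approximation on hyperplanes}

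Fix $\delta>0$ and $\Pi\in C^\infty_{\mathrm c}(\R^m,\R^m)$ such that $\Pi(a)$ is the nearest point of $\NN$ to $a$ whenever $\dist(a,\NN)\leq\delta$. Composition with $\Pi$ is continuous on $W^{1,p}(\Omega,\R^m)$. We always work with Borel representatives of $u$ and $\nabla u$. Integrals over faces and hyperplanes are taken with respect to the Hausdorff measure of their dimension.

\begin{lemma}\label{lemma:good}
For every $u\in W^{1,p}(\Omega,\NN)$ there are maps $u_k\in C^\infty(\R^n,\R^m)$ such that $\sum_k\norm{u_k-u}^p_{W^{1,p}(\Omega)}<+\infty$ and, for each $i$ and almost every $t$, the hyperplane $P=\{x_i=t\}$ is \emph{good} in the following sense:
\begin{enumerate}[label=(\alph*)]
 \item $u_k\to u$ and $\nabla u_k\to\nabla u$ in $L^p(P\cap\Omega)$;
 \item each compact subset of $P\cap\Omega$ is mapped into $\NN$ by $u_k$, for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
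Extend $u$ to a map in $W^{1,p}(\R^n,\R^m)$, and let $w_\eps$ be its mollification at scale $\eps$. Let $Z_\eps$ be the set of $x$ such that $B_\eps(x)\subseteq\Omega$ and $\dist(w_\eps(x),\NN)>\delta$. For $x\in Z_\eps$, Poincar\'e's inequality gives
\[
 \delta^p\leq\fint_{B_\eps(x)}\abs{u-w_\eps(x)}^p\lesssim\frac1\eps\int_{B_\eps(x)}\abs{\nabla u}^p.
\]
Take a maximal family of disjoint balls $B_\eps(x)$ with $x\in Z_\eps$. If $N_\eps$ is their number and $W_\eps$ is their union, then $\eps N_\eps\lesssim\int_{W_\eps}\abs{\nabla u}^p$. This shows first that $\abs{W_\eps}\lesssim\eps^pD_p(u)\to0$, and then that $\eps N_\eps\to0$. The doubled balls cover $Z_\eps$, so the projection of $Z_\eps$ on each axis lies in a set of length at most $4\eps N_\eps$.

Choose $\eps_k\to0$ so fast that, with $u_k:=\Pi\circ w_{\eps_k}$, both $\eps_kN_{\eps_k}$ and $\norm{u_k-u}^p_{W^{1,p}(\Omega)}$ are summable. Fubini's theorem gives (a). By the Borel--Cantelli lemma, almost every $P$ meets only finitely many of the sets $Z_{\eps_k}$, which gives (b).
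\end{proof}

From now on, $(u_k)$ always denotes this sequence. Let $R\subseteq\Omega$ be a box whose faces lie in good hyperplanes. Then $u_k\to u$ in $W^{1,p}(\partial R,\NN)$, so by \ref{T1}
\begin{equation}\label{sigma}
 \sigma(u,R):=[u|_{\partial R}]=[u_k|_{\partial R}]\qquad\text{for all large }k.
\end{equation}
In particular, $\sigma(u,R)$ is a measurable function of $R$. By \ref{T2}, it is additive when $R$ is subdivided by good hyperplanes.

\section{The singular set}\label{sect:S}

\subsection{Construction and continuity}

We \emph{define} $\bS(u)$ to be the function
\begin{equation}\label{S}
 \bS(u)\colon\QQ_\Omega\to\G,\qquad(x,r)\mapsto\sigma(u,Q_r(x)).
\end{equation}
By \ref{T2}, $\bS=\Snice$ on $R^{1,p}(\Omega,\NN)$. We must check that $\bS(u)$ is a limit of polyhedral chains, and that it depends continuously on $u$. Both facts come from the next lemma.

\begin{lemma}\label{lemma:stability}
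Let $v_j\to u$ in $W^{1,p}(\Omega,\NN)$, and let $R_j$ be boxes whose vertices converge to those of a box $R$. Let $\omega:=\{x\colon x+R\subseteq\Omega\}$. Then
\[
 \abs{\{x\in\omega\colon x+R_j\not\subseteq\Omega\ \text{ or }\ \sigma(v_j,x+R_j)\neq\sigma(u,x+R)\}}\to0.
\]
\end{lemma}

\begin{proof}
As $\omega$ is bounded and open, we may restrict $x$ to a compact set $\omega'\subseteq\omega$. Then $\omega'+R_j\subseteq\Omega$ for large $j$. Let $\ell_j\colon R\to R_j$ be the affine bijection with positive diagonal linear part; it tends to the identity. By the continuity of translations in $L^p$,
\[
 \int_{\omega'}\Big(\abs{v_j(x+\ell_j(z))-u(x+z)}^p+\abs{\nabla v_j(x+\ell_j(z))\nabla\ell_j-\nabla u(x+z)}^p\Big)\d x\to0
\]
uniformly in $z\in\partial R$. Integrate in $z$ and apply Fubini's theorem. We find that every subsequence has a further subsequence along which $v_j(x+\ell_j(\cdot))\to u(x+\cdot)$ in $W^{1,p}(\partial R)$ for almost every $x\in\omega'$. For such $x$ the two homotopy classes eventually agree, by \ref{T1}. Dominated convergence concludes the proof.
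\end{proof}

For $h>0$ and $y\in\R^n$, consider the lattice of cubes $h(y+z+[0,1]^n)$, $z\in\Z^n$. The \emph{grid} $\GG(h,y)$ consists of those cubes that are contained in $\Omega$. We write $X$ for the union of their $p$-faces, $Y$ for the union of their $(p-1)$-faces, and $\mean{\,\cdot\,}$ for the mean over $y\in[0,1]^n$. For Borel functions $f\geq0$, Fubini's theorem gives
\begin{equation}\label{Fubini}
 \mean{h\int_Xf}\leq n\int_\Omega f,\qquad\mean{h^2\int_Yf}\leq n^2\int_\Omega f.
\end{equation}
For each $h$ and almost every $y$, all the hyperplanes of the lattice are good, and we only consider such $y$. We shall twice use Markov's inequality in this form: given two non-negative measurable functions of $y$, we can choose $y$ so that each is at most three times its mean. With $c_K$ the centre of $K$, let
\[
 \Sgrid(u,h,y):=\sum_{K\in\GG(h,y)}\sigma(u,K)\lb c_K\rb.
\]

\begin{prop}\label{prop:S}
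The map $\bS$ is continuous from $W^{1,p}(\Omega,\NN)$ to $\I_0(\Omega;\G)$, and for every $u$
\begin{equation}\label{gridconv}
 \mean{\I_\Omega\big(\Sgrid(u,h,\cdot)-\bS(u)\big)}\to0\qquad\text{as }h\to0.
\end{equation}
\end{prop}

\begin{proof}
The grid is $\Z^n$-periodic in $y$, so for each $x$ we may replace $y$ by $y+x/h$ in the mean. Thus the quantity in \eqref{gridconv} equals
\[
 \mean{\int_0^{\diam\Omega}\abs{\big\{x\colon Q_r(x)\subseteq\Omega,\ \ind\big(\Sgrid(u,h,y+x/h),Q_r(x)\big)\neq\sigma(u,Q_r(x))\big\}}\d r}.
\]
Fix $y$ and $r$, and let $h<r$. The cubes $x+h(y+z+[0,1]^n)$ with centre in $Q_r(x)$ tile a box $x+R_h$. Here $R_h$ does not depend on $x$, and tends to $Q_r(0)$ as $h\to0$. For almost every $x$ with $x+R_h\subseteq\Omega$, the index above equals $\sigma(u,x+R_h)$, by additivity. So the integrand tends to zero, by Lemma~\ref{lemma:stability} with $v_j=u$, and dominated convergence gives \eqref{gridconv}. In particular, $\bS(u)\in\I_0(\Omega;\G)$.

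If $v_j\to u$ in $W^{1,p}(\Omega,\NN)$, apply Lemma~\ref{lemma:stability} with $R_j=R=Q_r(0)$ and integrate in $r$. This gives $\I_\Omega(\bS(v_j)-\bS(u))\to0$.
\end{proof}

\subsection{Connections on grids}

A \emph{connection} for $u$ on $\GG(h,y)$ assigns an element $\tau(H)\in\G$ to each oriented $p$-face $H$ of the grid, in such a way that $\tau(-H)=-\tau(H)$ and
\begin{equation}\label{connection}
 \sum_{H\subseteq\partial K}\tau(H)=\sigma(u,K)\qquad\text{for all }K\in\GG(h,y).
\end{equation}
Its \emph{length} is $h\sum_H\abs{\tau(H)}$, each face being counted once. Let $L(h,y)$ be the infimum of the lengths of all connections. It is measurable in $y$, because it depends only on which cubes lie in $\Omega$ and on their classes in the countable group $\G$. We set
\[
 \Lambda(u):=\liminf_{h\to0}\mean{L(h,\cdot)}.
\]

\begin{lemma}\label{lemma:connections}
For all $u\in W^{1,p}(\Omega,\NN)$, we have $\Fbar(\bS(u))\lesssim\Lambda(u)\lesssim\Fbar(\bS(u))$.
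\end{lemma}

\begin{proof}
\emph{First inequality.} For each lattice cube $K\not\subseteq\Omega$, let $c_K$ denote some point of $K\setminus\Omega$. Given a connection $\tau$, let $B:=\sum_H\tau(H)\lb c_{K'},c_K\rb$, where $K$, $K'$ are the lattice cubes that share $H$, and $H$ is oriented as a face of $K$. By \eqref{connection}, $\partial B=\Sgrid(u,h,y)$ in $\Omega$. Each segment has length at most $2\sqrt n\,h$, so $\F_\Omega(\Sgrid(u,h,y))\leq2\sqrt n\,L(h,y)$.

Take $h_j\to0$ with $\mean{L(h_j,\cdot)}\to\Lambda(u)$. By \eqref{gridconv} and Markov's inequality, there are $y_j$ such that $L(h_j,y_j)\leq3\mean{L(h_j,\cdot)}$ and $\I_\Omega(\Sgrid(u,h_j,y_j)-\bS(u))\to0$. Hence $\Fbar(\bS(u))\leq6\sqrt n\,\Lambda(u)$.

\emph{Second inequality.} Let $S_j$ be polyhedral chains with $\I_\Omega(S_j-\bS(u))\to0$ and $\F_\Omega(S_j)\to a<+\infty$. We must show that $\Lambda(u)\lesssim a$. Any point of $\Omega$ can be joined to $\partial\Omega$ by a segment of length at most $\diam\Omega$. So we can write $S_j=\partial B_j$ in $\Omega$, with $\M(B_j)\lesssim\F_\Omega(S_j)+1/j$. Pass to a subsequence for which $\I_\Omega(S_j-\bS(u))$ is summable. By the Borel--Cantelli lemma and Fubini's theorem, for almost every $h$ and almost every $y$,
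\begin{equation}\label{eventually}
 \ind(S_j,K)=\sigma(u,K)\qquad\text{for all }K\in\GG(h,y)\text{ and all large }j.
\end{equation}
For almost every $y$, the segments of $B_j$ avoid $Y$ and their endpoints avoid $X$. For a face $H\subseteq\partial K$, let $\tau_j(H)$ be the sum of the coefficients of the segments that enter $K$ through $H$, minus the sum for those that leave $K$ through $H$. Then $\sum_{H\subseteq\partial K}\tau_j(H)=\ind(\partial B_j,K)$, so $\tau_j$ is a connection for large $j$, by \eqref{eventually}. A segment of length $l$ crosses, in the mean, at most $\sqrt n\,l/h$ hyperplanes of the lattice. By Fatou's lemma,
\[
 \mean{L(h,\cdot)}\leq\liminf_{j\to\infty}\Big\langle h\sum_H\abs{\tau_j(H)}\Big\rangle\leq\sqrt n\,\liminf_{j\to\infty}\M(B_j)\lesssim a
\]
for almost every $h$.
\end{proof}

\section{Approximation by smooth maps}\label{sect:approx}

\subsection{A truncation}

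Let $T\colon\R^m\to\R^m$ be the nearest-point projection onto the closed ball $\{\abs\xi\leq\delta\}$, and define
\[
 \Theta(a,b):=\Pi\big(a+T(b-a)\big),\qquad a,b\in\R^m.
\]
The map $\Theta$ is Lipschitz, and
\begin{equation}\label{Theta}
 \Theta(a,b)\in\NN\ \text{ if }a\in\NN,\qquad\Theta(a,b)=\Pi(b)\ \text{ if }\abs{a-b}\leq\delta.
\end{equation}

\begin{lemma}\label{lemma:truncation}
Let $U_j\subseteq\Omega$ be open and let $v_j\in W^{1,p}(U_j,\NN)$. Suppose that the sets $A_j:=\{x\in U_j\colon\abs{v_j-u_j}>\delta\}$ satisfy $\abs{A_j}\to0$. Then the $\NN$-valued maps $f_j:=\Theta(v_j,u_j)$ satisfy $\norm{f_j-u}_{L^p(U_j)}\to0$ and
\[
 \int_{U_j\setminus A_j}\abs{\nabla f_j-\nabla u}^p\to0,\qquad\int_{A_j}\abs{\nabla f_j-\nabla u}^p\lesssim\int_{A_j}\abs{\nabla v_j}^p+\mathrm o(1).
\]
\end{lemma}

\begin{proof}
On $U_j\setminus A_j$, the map $f_j$ and its gradient agree almost everywhere with those of $\Pi\circ u_j$, and $\Pi\circ u_j\to u$ in $W^{1,p}(\Omega)$. On $A_j$, the map $f_j$ is uniformly bounded and $\abs{\nabla f_j}\lesssim\abs{\nabla v_j}+\abs{\nabla u_j}$. Finally, $\int_{A_j}(\abs{\nabla u_j}^p+\abs{\nabla u}^p)\to0$, because $\abs{A_j}\to0$ and $\nabla u_j\to\nabla u$ in $L^p$.
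\end{proof}

\subsection{From smooth maps to connections}

\begin{prop}\label{prop:lower}
For all $u\in W^{1,p}(\Omega,\NN)$, we have $\Lambda(u)\lesssim\Delta(u)$.
\end{prop}

\begin{proof}
Let $(\varphi_k)$ be admissible, with $\int_\Omega\abs{\nabla\varphi_k-\nabla u}^p\to a<+\infty$. After passing to a subsequence of $(\varphi_k)$, the differences $e_k:=\varphi_k-u_k$ satisfy $\sum_k\int_\Omega\abs{e_k}^p<+\infty$ and $\int_\Omega\abs{\nabla e_k}^p\to a$. Fix $h$ and set
\[
 \mu(y):=\liminf_{k\to\infty}\Big(h\int_X\abs{\nabla e_k}^p+h^2\int_Y\abs{\nabla e_k}^p\Big).
\]
By \eqref{Fubini} and Fatou's lemma, $\mean\mu\lesssim a$. Hence, for almost every $y$, we have $\mu(y)<+\infty$ and, by \eqref{Fubini} again, $e_k\to0$ in $L^p(Y)$. Fix such a $y$, and a subsequence that realises $\mu(y)$. On a cube of dimension $p-1$, the space $W^{1,p}$ embeds compactly into $C^0$. So $e_k\to0$ uniformly on $Y$ along this subsequence. (If $p=1$, then $Y$ is finite and this is trivial.)

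Let $f_k:=\Theta(\varphi_k,u_k)$. For large $k$ we have $u_k(X)\subseteq\NN$ and, by \eqref{Theta}, $f_k=u_k$ on $Y$. Also, $[f_k|_{\partial K}]=0$ for every cube $K$ of the grid, because $f_k$ maps all of $K$ continuously into $\NN$. By \ref{T3} and \eqref{sigma}, $\tau(H):=d(u_k,f_k;H)$ is a connection. Since $\abs{\nabla f_k}\lesssim\abs{\nabla u_k}+\abs{\nabla e_k}$, Lemma~\ref{lemma:bubble}(a) gives a constant $C_0=C_0(\NN,p)$ such that
\[
 \abs{\tau(H)}\leq C_0\int_H\big(\abs{\nabla u_k}^p+\abs{\nabla e_k}^p\big)\leq\frac\alpha2+C_0\int_H\big((\abs{\nabla u_k}^p-M_h)_++\abs{\nabla e_k}^p\big),
\]
where $M_h:=\alpha/(2C_0h^p)$. If $\tau(H)\neq0$, then $\alpha/2\leq\abs{\tau(H)}/2$, so this term can be absorbed on the left. We sum over the faces with $\tau(H)\neq0$ and let $k\to\infty$, using Lemma~\ref{lemma:good}(a):
\[
 L(h,y)\lesssim h\int_X(\abs{\nabla u}^p-M_h)_++\mu(y).
\]
Taking the mean, we get $\mean{L(h,\cdot)}\lesssim\int_\Omega(\abs{\nabla u}^p-M_h)_++a$. As $h\to0$ we have $M_h\to+\infty$, and therefore $\Lambda(u)\lesssim a$.
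\end{proof}

\subsection{From connections to smooth maps}

The second assertion below is Bethuel's density theorem \cite[Theorem~2]{Bethuel91} in dimension $p+1$. It is a by-product of the construction, and serves only for the uniqueness of $\bS$.

\begin{prop}\label{prop:upper}
Every $u\in W^{1,p}(\Omega,\NN)$ satisfies $\Delta(u)\lesssim\Lambda(u)$. Moreover, every such $u$ is a strong limit of maps in $R^{1,p}(\Omega,\NN)$.
\end{prop}

\begin{proof}
In Steps 1--4 we assume $\Lambda(u)<+\infty$. Set
\[
 W_j:=\{x\in\Omega\colon\abs{u-u_j}>\delta/3\},\qquad\eps_j:=\frac1j+\int_{W_j}(1+\abs{\nabla u}^p).
\]
Since $\abs{W_j}\to0$, we have $\eps_j\to0$. The index $j$ is fixed in Steps 1--3.

\begin{step}[choice of the grid]
Choose $h\leq1/j$ such that $u_j$ oscillates by at most $\delta/2$ on every cube of side $h$ in $\Omega$, and such that $\mean{L(h,\cdot)}<\Lambda(u)+\eps_j$. By \eqref{Fubini} and Markov's inequality, there are $y$ and a connection $\tau$ on $\GG(h,y)$ with
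\[
 h\sum_H\abs{\tau(H)}<3(\Lambda(u)+\eps_j),\qquad h\int_{X\cap W_j}(1+\abs{\nabla u}^p)<3n\eps_j.
\]
Let $g:=u_k|_X$, with $k$ so large that $g$ is $\NN$-valued and $[g|_{\partial K}]=\sigma(u,K)$ for all $K\in\GG(h,y)$. The set $E:=\{z\in X\colon\abs{g-u_j}>\delta/2\}$ is contained in $W_j\cup\{\abs{u_k-u}>\delta/6\}$. By Lemma~\ref{lemma:good}(a), for $k$ large enough we also have
\[
 h\int_E(1+\abs{\nabla g}^p)<3n\eps_j.
\]
\end{step}

\begin{step}[adding bubbles]
On each face $H$ with $\tau(H)\neq0$, apply Lemma~\ref{lemma:bubble}(b) with $\sigma=\tau(H)$. We obtain a Lipschitz map $g'\colon X\to\NN$. By \ref{T3} and \eqref{connection},
\[
 [g'|_{\partial K}]=\sigma(u,K)-\sum_{H\subseteq\partial K}\tau(H)=0\qquad\text{for all }K\in\GG(h,y).
\]
The set $E':=\{z\in X\colon\abs{g'-u_j}>\delta/2\}$ is contained in the union of $E$ and of the discs where $g$ was modified. Taking these discs small enough, we have
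\begin{equation}\label{Eprime}
 h\,\HH^p(E')\lesssim\eps_j,\qquad h\int_{E'}\abs{\nabla g'}^p\lesssim\Lambda(u)+\eps_j.
\end{equation}
\end{step}

\begin{step}[filling in the cubes]
Let $U_j$ be the interior of the union of the cubes of $\GG(h,y)$. Write the points of such a cube $K$ as $x=c_K+t(z-c_K)$, with $z\in\partial K$ and $0<t\leq1$, and set $v_j(x):=g'(z)$. In these coordinates,
\[
 \d x=\frac h2\,t^p\,\d t\,\d\HH^p(z),\qquad\abs{\nabla v_j(x)}^p\lesssim t^{-p}\abs{\nabla g'(z)}^p.
\]
By the choice of $h$, a point $x$ can belong to $A_j:=\{x\in U_j\colon\abs{v_j-u_j}>\delta\}$ only if $z\in E'$. Each face belongs to at most two cubes, so \eqref{Eprime} gives
\begin{equation}\label{Aj}
 \abs{A_j}\lesssim\eps_j,\qquad\int_{A_j}\abs{\nabla v_j}^p\lesssim\Lambda(u)+\eps_j.
\end{equation}
Being Lipschitz and null-homotopic, $g'|_{\partial K}$ has a Lipschitz extension $G_K\colon K\to\NN$. On the small cube $\{t\leq s\}$, redefine $v_j(x):=G_K(c_K+(x-c_K)/s)$. This cube has volume $s^nh^n$, and the new energy on it is $s\int_K\abs{\nabla G_K}^p$. Hence \eqref{Aj} still holds if $s>0$ is small enough, and now $v_j$ is locally Lipschitz on $U_j$.
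\end{step}

\begin{step}[conclusion]
By \eqref{Aj} and Lemma~\ref{lemma:truncation}, the locally Lipschitz maps $f_j:=\Theta(v_j,u_j)\colon U_j\to\NN$ satisfy
\begin{equation}\label{fj}
 \int_{U_j}\abs{f_j-u}^p\to0,\qquad\limsup_{j\to\infty}\int_{U_j}\abs{\nabla f_j-\nabla u}^p\lesssim\Lambda(u).
\end{equation}
It remains to pass from $U_j$ to $\overline\Omega$. Cover $\partial\Omega$ by finitely many open sets $O_i$, in each of which $\Omega$ is the region above a Lipschitz graph in some direction $\nu_i$. Let $V:=\sum_i\chi_i\nu_i$, where $0\leq\chi_i\in C^\infty_{\mathrm c}(O_i)$ and $\sum_i\chi_i>0$ on $\partial\Omega$. For small $\lambda>0$, the diffeomorphism $\mathrm{id}+\lambda V$ maps $\overline\Omega$ into $\Omega$. Indeed, $x+\lambda V(x)$ is reached from $x$ by the successive displacements $\lambda\chi_i(x)\nu_i$, and each non-zero displacement starts in $\overline\Omega\cap O_i$ and ends in $\Omega$.

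Every compact subset of $\Omega$ lies in $U_j$ for large $j$. So, if $\lambda_j\to0$ slowly enough, $\Phi_j:=\mathrm{id}+\lambda_jV$ maps $\overline\Omega$ into $U_j$ for large $j$. The maps $\psi_j:=f_j\circ\Phi_j$ are Lipschitz and $\NN$-valued near $\overline\Omega$, and
\[
 \psi_j-u=(f_j-u)\circ\Phi_j+(u\circ\Phi_j-u).
\]
As $\Phi_j\to\mathrm{id}$ in $C^1$, the last term tends to zero in $W^{1,p}(\Omega)$. A change of variables then shows that \eqref{fj} holds with $\psi_j$, $\Omega$ in place of $f_j$, $U_j$. Mollifying $\psi_j$ and composing with $\Pi$, we approximate it strongly by maps in $C^\infty(\overline\Omega,\NN)$. Therefore $\Delta(u)\lesssim\Lambda(u)$.
\end{step}

\begin{step}[density of $R^{1,p}$]
For arbitrary $u$, repeat the construction with no connection and no condition on $L$. That is, take $g':=g$, and do not redefine $v_j$ near the centres. Then \eqref{Eprime}, \eqref{Aj} and \eqref{fj} hold with $0$ in place of $\Lambda(u)$, so $\psi_j\to u$ strongly. The maps $v_j$ and $f_j$ are locally Lipschitz away from the centres, with gradient at most $C_j/\abs{x-c_K}$ in each cube $K$. Adding an arbitrarily small constant vector to $\Phi_j$, we may assume that $\Phi_j(\partial\Omega)$ contains no centre. Then $\psi_j\in R^{1,p}(\Omega,\NN)$.\qedhere
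\end{step}
\end{proof}

\section{Proof of Theorem~\ref{th:main} and Proposition~\ref{prop:gap}}\label{sect:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The map \eqref{S} extends $\Snice$ and satisfies (i) by definition. It is continuous, with values in $\I_0(\Omega;\G)$, by Proposition~\ref{prop:S}. It is the only continuous extension, because $R^{1,p}(\Omega,\NN)$ is dense. Lemma~\ref{lemma:connections} and Propositions~\ref{prop:lower} and~\ref{prop:upper} give
\[
 \Fbar(\bS(u))\lesssim\Lambda(u)\lesssim\Delta(u)\lesssim\Lambda(u)\lesssim\Fbar(\bS(u)),
\]
which is \eqref{key}. By lower semicontinuity, $D_p(u)\leq\Dbar(u)$. The triangle inequality in $L^p$ then yields
\[
 \Delta(u)\leq2^p\,\Dbar(u),\qquad\Dbar(u)\leq2^{p-1}\big(D_p(u)+\Delta(u)\big),
\]
and (ii) follows from \eqref{key}. If $\bS(u)=0$, then $\Delta(u)=0$ by \eqref{key}, that is, $u\in\Hs(\Omega,\NN)$. The converse holds because $\bS$ is continuous and vanishes on smooth maps. This proves (iii).
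\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
In view of \eqref{key}, it suffices to compare $\Dbar(u)-D_p(u)$ with $\Delta(u)$. Let $(\varphi_j)$ be any admissible sequence, and set
\[
 A_j:=\{\abs{\varphi_j-u_j}>\delta\},\qquad A_j':=\{\abs{\varphi_j-u_j}>\delta/2\},\qquad a:=\liminf_{j\to\infty}\int_{A_j}\abs{\nabla\varphi_j}^p.
\]
The measures of these subsets of $\Omega$ tend to zero, and so do the integrals of $\abs{\nabla u}^p+\abs{\nabla u_j}^p$ over them. Apply Lemma~\ref{lemma:truncation} with $v_j=\varphi_j$, and smooth the Lipschitz maps $f_j$ as in Step~4 above. We obtain
\begin{equation}\label{gap1}
 \Delta(u)\lesssim a,\qquad\Dbar(u)-D_p(u)\lesssim a.
\end{equation}
On the other hand, we claim that
\begin{equation}\label{gap2}
 a\leq\liminf_{j\to\infty}\int_\Omega\abs{\nabla\varphi_j-\nabla u}^p,\qquad a\leq\liminf_{j\to\infty}D_p(\varphi_j)-D_p(u).
\end{equation}
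The first inequality holds because $\int_{A_j}\abs{\nabla u}^p\to0$. For the second, let $T'(\xi):=\min\{\abs\xi,(\delta-\abs\xi)_+\}\,\xi/\abs\xi$, with $T'(0):=0$. This map is $1$-Lipschitz, equals $\xi$ for $\abs\xi\leq\delta/2$, and vanishes for $\abs\xi\geq\delta$. Hence the maps $w_j:=u_j+T'(\varphi_j-u_j)$ tend to $u$ in $L^p(\Omega)$, and
\[
 \abs{\nabla w_j}\leq\mathbf 1_{\Omega\setminus A_j}\abs{\nabla\varphi_j}+2\cdot\mathbf 1_{A_j'}\abs{\nabla u_j}\qquad\text{a.e. in }\Omega.
\]
By lower semicontinuity, $D_p(u)\leq\liminf_j\int_{\Omega\setminus A_j}\abs{\nabla\varphi_j}^p$, which proves \eqref{gap2}. Combining \eqref{gap1} with \eqref{gap2} and taking the infimum over $(\varphi_j)$, we conclude that $\Delta(u)\lesssim\Dbar(u)-D_p(u)\lesssim\Delta(u)$.
\end{proof}

\end{document}
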